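\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Semicrossed products arising from flows and semiflows]{Isomorphisms of semicrossed products arising from flows and semiflows}
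\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semicrossed product; analytic crossed product; semiflow; time change; similarity of nests; classification of non-self-adjoint operator algebras}
\subjclass[2020]{Primary: 47L65, 47L30. Secondary: 47L35, 37B05, 37C15}

\begin{document}

\begin{abstract}
We solve the conjugacy problem for semicrossed products in continuous time. For arbitrary semiflows $\varphi$ and $\psi$ on compact spaces, the algebras $C(X)\times_\varphi\rr_+$ and $C(Y)\times_\psi\rr_+$ are algebraically isomorphic if and only if the semiflows are conjugate after a continuous change of time. They are isometrically isomorphic if and only if the time change can be chosen with a positive density that varies continuously in $L^1$. These criteria differ for semiflows and agree for flows. For flows without fixed points, the algebra is therefore a complete invariant of topological equivalence. The proofs rest on a description of all closed ideals with radical quotient, and on a dynamical extension of the similarity theorem for the Volterra nest.
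\end{abstract}

\maketitle

\section{Introduction}

A dynamical system gives rise to an operator algebra in which time runs only forward. Since the papers of Arveson \cite{Arv} and of Arveson and Josephson \cite{AJ}, a guiding question has been how much of the system this algebra remembers.

For the iterates of a continuous map the answer is known: the algebra determines the map up to conjugacy. Here we answer the question for the other classical kind of dynamical system, a flow or a semiflow. The phase space is any compact Hausdorff space, and nothing is assumed about fixed points, periodic orbits, recurrence or invertibility.

\subsection{History}
The classification in \cite{AJ} was extended by Peters \cite{Pet}, Hadwin and Hoover \cite{HH}, and Power \cite{Pow}. Davidson and Katsoulis \cite{DK} settled the conjugacy problem by showing that $C_0(X)\times_\sigma\zz_+$ and $C_0(Y)\times_\tau\zz_+$ are algebraically isomorphic exactly when $\sigma$ and $\tau$ are conjugate. Related isomorphism problems have been studied for C*-correspondences \cite{MS}, multivariable systems \cite{DK2,KR} and topological graphs \cite{DR}. Our starting point is the work of Dor-On \cite{DO} on weighted partial systems. He obtained separate complete invariants for bounded and for isometric isomorphism, and showed that they differ.

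All of these results concern discrete time. Analytic algebras of flows appear in the work of Loebl and Muhly \cite{LM} and Muhly \cite{Muh}. The earlier work closest to ours is that of Lamoureux \cite{Lam1,Lam2}, who related nest representations and closed ideals of such algebras to arcs of orbits, chiefly for free actions. We know of no earlier classification of these algebras in terms of the dynamics.

The discrete methods begin by reading off $X$ from the characters. In continuous time $C(X)$ is in general neither a subalgebra nor a quotient, and without fixed points there are no characters at all. There is also a second difficulty. Each orbit carries a copy of the Volterra nest, and by the similarity theory of Andersen, Larson and Davidson \cite{And,Lar,Dav}, every order automorphism of this nest is implemented by an invertible operator, however singular it may be. So a bounded isomorphism need not respect even the measure class of time.

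\subsection{General description}
Write $\Aa(\varphi)=C(X)\times_\varphi\rr_+$. Two semiflows $\varphi$ and $\psi$ on $X$ and $Y$ are \emph{time-change conjugate} if
$$
h(\varphi_tx)=\psi_{\alpha(x,t)}(hx)
$$
for a homeomorphism $h:X\to Y$ and a continuous cocycle $\alpha$ that is strictly increasing in $t$. They are \emph{regularly time-change conjugate} if $\alpha$ can be taken absolutely continuous in $t$, with an almost everywhere positive derivative that depends continuously on $x$ in $L^1[0,1]$. We prove the following (Theorems \ref{thm:bounded}, \ref{thm:isometric} and \ref{thm:flows}).
\begin{enumerate}
\item $\Aa(\varphi)$ and $\Aa(\psi)$ are algebraically isomorphic if and only if they are completely boundedly isomorphic, if and only if $\varphi$ and $\psi$ are time-change conjugate.
\item $\Aa(\varphi)$ and $\Aa(\psi)$ are isometrically isomorphic if and only if they are completely isometrically isomorphic, if and only if $\varphi$ and $\psi$ are regularly time-change conjugate.
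\item For flows, all of these conditions agree. For flows without fixed points, they hold exactly when the flows are topologically equivalent.
\end{enumerate}
For semiflows, (1) and (2) are different (Example \ref{ex:distinct}). Thus the separation found in \cite{DO}, which cannot occur for a single map, occurs for a single semiflow.

To recover the dynamics, we determine all closed ideals with radical quotient. The meet-irreducible ones are indexed by the finite orbit segments. The idea of attaching ideals to segments is Lamoureux's. We use Beurling's theorem and a duality argument to treat all types of orbit at once.

For the converse, we implement a given time change by similarities on all orbits simultaneously. These must be uniformly bounded, continuous in the orbit, and compatible where orbits merge. We build them from a Littlewood--Paley decomposition and rapidly oscillating functions, without using the similarity theorem for nests. The last step is the Eilenberg--Pe\l czy\'nski decomposition method \cite{Pel}. Its combination with row and column factorizations of the identity is familiar from stable isomorphism theorems, as in \cite{BMP}.

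\subsection{Structure of paper}
Section \ref{sec:semiflows} introduces the conjugacy relations and compares them. Section \ref{sec:algebras} constructs the algebras and proves automatic continuity. In Section \ref{sec:ideals} we recover the semiflow from the ideals, and in Section \ref{sec:similarity} we prove the similarity theorem. The classification theorems are assembled in Section \ref{sec:main} and applied in Section \ref{sec:applications}.

\section{Semiflows}\label{sec:semiflows}

In this section we define two conjugacy relations. We show that they differ for semiflows and coincide for flows.

\subsection{Clocks and time changes}
Throughout, $X$ and $Y$ are compact Hausdorff spaces and $\rr_+=[0,\infty)$. A \emph{semiflow} on $X$ is a continuous map $(x,t)\mapsto\varphi_tx$ from $X\times\rr_+$ to $X$ with $\varphi_0=\mathrm{id}$ and $\varphi_{s+t}=\varphi_s\varphi_t$. A \emph{flow} is defined in the same way with $\rr$ in place of $\rr_+$. A \emph{fixed point} is a point fixed by every $\varphi_t$.

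\begin{defi}
A \emph{clock} for $\varphi$ is a continuous function $\alpha:X\times\rr_+\to\rr_+$ such that $\alpha(x,t)>0$ for $t>0$ and
$$
\alpha(x,s+t)=\alpha(x,s)+\alpha(\varphi_sx,t).
$$
It is \emph{regular} if each $\alpha(x,\cdot)$ is locally absolutely continuous, its derivative $\alpha'(x,\cdot)$ is positive almost everywhere, and $x\mapsto\alpha'(x,\cdot)$ is continuous into $L^1[0,1]$.
\end{defi}

By compactness each $\alpha(x,\cdot)$ is a homeomorphism of $\rr_+$, and the inverse functions are jointly continuous. Hence $\varphi^\alpha_{\alpha(x,t)}x=\varphi_tx$ defines a semiflow $\varphi^\alpha$. If $\beta$ is another clock for $\varphi$, then $\beta(x,\cdot)\circ\alpha(x,\cdot)^{-1}$ is a clock for $\varphi^\alpha$ which turns it into $\varphi^\beta$. When dealing with several clocks, we may therefore assume that any one of them is the standard clock $\iota(x,t)=t$.

\begin{defi}
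Semiflows $\varphi$ on $X$ and $\psi$ on $Y$ are \emph{(regularly) time-change conjugate} if there are a homeomorphism $h:X\to Y$ and a (regular) clock $\alpha$ such that
\begin{equation}\label{eq:conj}
h(\varphi_tx)=\psi_{\alpha(x,t)}(hx)\qquad\text{for all $x$ and $t$}.
\end{equation}
Two flows are \emph{topologically equivalent} if \eqref{eq:conj} holds for a homeomorphism $h$ and increasing homeomorphisms $\alpha(x,\cdot)$ of $\rr$ fixing $0$, with no condition on their dependence on $x$.
\end{defi}

\subsection{Comparing the relations}

\begin{example}\label{ex:comb}
Time-change conjugacy does not imply regular time-change conjugacy. Let $(q_n)_{n\ge1}$ be a dense sequence of distinct points in $(0,1)$. Let $X\subset[0,1]\times\cc$ consist of $[0,1]\times\{0\}$ and the points $(q_n,re^{2\pi ij/n})$ with $0\le r\le1/n$ and $1\le j\le n$. Thus $n$ hairs are attached at $q_n$. Points move down the hairs and then to the right:
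$$
\varphi_t(q,z)=\Big(\min\{1,\,q+(t-|z|)_+\},\ (|z|-t)_+\tfrac{z}{|z|}\Big),
$$
the second coordinate being $0$ when $z=0$. Let $\kappa$ be an increasing homeomorphism of $[0,1]$ that is not absolutely continuous, and put $\kappa(s)=s$ for $s\ge1$. Construct $(Y,\psi)$ in the same way from the sequence $(\kappa(q_n))$. Then
$$
h(q,z)=(\kappa(q),z),\qquad \alpha((q,z),t)=\min\{t,|z|\}+\kappa\big(q+(t-|z|)_+\big)-\kappa(q)
$$
give a time-change conjugacy.

The point $(q_n,0)$ is the only point of $X$ whose complement has $n+2$ components. So every homeomorphism $X\to Y$ sends it to $(\kappa(q_n),0)$, and hence acts as $\kappa$ on $[0,1]\times\{0\}$. Any clock satisfying \eqref{eq:conj} then has $\alpha((0,0),t)=\kappa(t)$ for $t<1$, and is not regular.
\end{example}

For flows the situation is simpler. The following arguments are standard in dynamics.

\begin{proposition}\label{prop:flows}
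Time-change conjugate flows are regularly time-change conjugate. Flows without fixed points are time-change conjugate if and only if they are topologically equivalent.
\end{proposition}

\begin{proof}
A clock $\beta$ for a flow extends to a cocycle on $X\times\rr$ by $\beta(x,-t)=-\beta(\varphi_{-t}x,t)$. In particular, time-change conjugate flows are topologically equivalent.

For the first assertion we may assume that $\psi=\varphi^\beta$. Put
$$
u(x)=\int_0^1\beta(x,s)\,ds,\qquad \alpha(x,t)=\int_0^t\beta(\varphi_sx,1)\,ds,\qquad hx=\psi_{u(x)}x.
$$
Then $\alpha$ is regular and
\begin{equation}\label{eq:cohomologous}
u(\varphi_tx)+\beta(x,t)=\int_t^{t+1}\beta(x,s)\,ds=u(x)+\alpha(x,t).
\end{equation}
This gives \eqref{eq:conj} for all real $t$, so $h$ maps each orbit onto itself. Suppose $h(\varphi_tx)=hx$. Then $\psi_{\alpha(x,t)}$ fixes $hx$, and so it fixes $x$. Choose $t'$ with $\beta(x,t')=\alpha(x,t)$. Then $\varphi_{t'}x=x$, and \eqref{eq:cohomologous} gives $\alpha(x,t')=\beta(x,t')$. Thus $t=t'$ and $\varphi_tx=x$. So $h$ is a homeomorphism.

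Now let $(h,\alpha)$ be a topological equivalence of flows without fixed points. By compactness there is $\eps>0$ with $\psi_uy\ne y$ for all $y$ and $0<u\le\eps$. Stabilizers are discrete, so \eqref{eq:conj} determines the continuous function $\alpha(x,\cdot)$, and the cocycle identity follows. The graph of $\psi_\eps$ is compact and misses the diagonal. Hence there is $\delta>0$ such that $h(\varphi_tx)\neq\psi_\eps(hx)$ for all $x$ and $0\le t\le\delta$. For these $t$ we get $\alpha(x,t)<\eps$, and $\alpha(x,t)$ is the only $u\in[0,\eps]$ with $\psi_u(hx)=h(\varphi_tx)$. So $\alpha$ has closed graph on $X\times[0,\delta]$ and is continuous there. By the cocycle identity it is continuous everywhere.
\end{proof}

\section{Semicrossed products}\label{sec:algebras}

We now construct the algebras, and describe the operators that will implement isomorphisms between them.

\subsection{Construction}
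Let $H=L^2(\rr_+)$. Let $U_t$ be the right shift by $t$, let $P_t=1-U_tU_t^*$ be the projection onto $L^2[0,t]$, and put $e_\delta=\delta^{-1}\int_0^\delta U_t\,dt$ for $0<\delta\le1$.

A \emph{field} is a bounded function $S:x\mapsto S_x$ from $X$ to $B(H)$ that is continuous for the strong* topology. Fields form a C*-algebra under the supremum norm, and we regard operators on $H$ as constant fields. A function $f\in C(X)$ defines a field, where $f_x$ is multiplication by $s\mapsto f(\varphi_sx)$. Note that $fU_t=U_t(f\circ\varphi_t)$. A \emph{kernel} is a function $k\in C_c(X\times\rr_+)$. We identify it with the field $\int U_t\,k(\cdot,t)\,dt$, that is,
$$
(k_x\xi)(s)=\int_0^sk(\varphi_rx,s-r)\xi(r)\,dr .
$$
The product of kernels $k$ and $k'$ is the kernel given by
\begin{equation}\label{eq:product}
(kk')(x,\cdot)=k_x\big(k'(x,\cdot)\big).
\end{equation}

\begin{defi}
The \emph{semicrossed product} $\Aa(\varphi)=C(X)\times_\varphi\rr_+$ is the norm closure of the algebra of kernels.
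\end{defi}

This is the continuous form of the orbit description of Peters' algebra \cite{Pet}. It contains $\int g(t)U_t\,dt$ for every $g\in L^1(\rr_+)$. If $\varphi$ is a flow, the maps $k\mapsto k_x$ are the restrictions of the regular representations to half-lines. In that case $\Aa(\varphi)$ is the usual analytic crossed product, the closure of $L^1(\rr_+,C(X))$ in $C(X)\rtimes\rr$.

\subsection{Covariant fields}

\begin{defi}
Let $\alpha$ and $\beta$ be clocks for $\varphi$. A field $S$ has \emph{reach} at most $L$ if $S_xP_1=P_LS_xP_1$ for all $x$. Let $\Mm_0(\beta,\alpha)$ be the space of fields of finite reach satisfying the covariance relation
$$
S_xU_{\alpha(x,t)}=U_{\beta(x,t)}S_{\varphi_tx}\qquad(x\in X,\ t\ge0).
$$
Let $\Kk_0(\beta,\alpha)$ consist of those $S\in\Mm_0(\beta,\alpha)$ for which $x\mapsto S_xP_1$ is a norm continuous map into the compact operators. The norm closures are denoted by $\Mm(\beta,\alpha)$ and $\Kk(\beta,\alpha)$.
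\end{defi}

We think of such a field as going from $\alpha$ to $\beta$. When $f\in C(X)$ occurs in a product of fields, it acts along the orbits of $\varphi^\lambda$, where $\lambda$ is the clock in force at that place. With this convention $f$ and $U_t$ lie in $\Mm_0(\lambda,\lambda)$. We sometimes replace $H$ by $H\otimes\ell^2$ on one or both sides, with $U_t$, $P_t$ and $e_\delta$ acting on the first factor.

\begin{lemma}\label{lem:local}
If $S\in\Mm_0(\beta,\alpha)$ has reach at most $L$, then $\|S\|\le C\sup_x\|S_xP_1\|$, where $C$ depends only on $L$, $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
For $j=0,1,\dots$ define $t_j$ by $\alpha(x,t_j)=j$, and put $u_j=\beta(x,t_j)$. Covariance gives
\begin{equation}\label{eq:blocks}
S_x(P_{j+1}-P_j)=U_{u_j}S_{\varphi_{t_j}x}P_1U_j^* .
\end{equation}
This operator has range in $L^2[u_j,u_j+L]$. By compactness the gaps $u_{j+1}-u_j$ are bounded below, uniformly in $x$ and $j$. So these intervals have bounded overlap, and the estimate follows.
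\end{proof}

\begin{proposition}\label{prop:fields}
Let $\alpha$ and $\beta$ be clocks for $\varphi$.
\begin{enumerate}
\item A product of composable fields in $\Mm_0$ lies in $\Mm_0$. It lies in $\Kk_0$ if one of the factors does.
\item If $S\in\Kk(\beta,\alpha)$, then $e_\delta S\to S$ and $Se_\delta\to S$ in norm as $\delta\to0$.
\item $\Aa(\varphi^\alpha)=\Kk(\alpha,\alpha)$.
\item If $Z\in\Mm(\beta,\alpha)$ has an inverse in $\Mm(\alpha,\beta)$, then $a\mapsto ZaZ^{-1}$ is a completely bounded isomorphism of $\Aa(\varphi^\alpha)$ onto $\Aa(\varphi^\beta)$, with completely bounded inverse.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:blocks}, the range of $S_xP_n$ lies in $P_{n'}H$ for some $n'$ independent of $x$. If $S\in\Kk_0$, the same formula shows that $x\mapsto S_xP_n$ is norm continuous and compact valued. Multiplying such a function by a field, on either side, gives another such function.

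(2) We may assume that $S\in\Kk_0$. The operators $S_xP_2$ form a compact set of compact operators, and $e_\delta\to1$ in the strong* topology. So $(e_\delta-1)S_xP_1$ and $S_x(e_\delta-1)P_1=S_xP_2(e_\delta-1)P_1$ tend to $0$ uniformly. Now apply Lemma \ref{lem:local}.

(3) Assume that $\alpha=\iota$. A kernel $k$ is covariant, and $k_xP_1$ varies continuously in Hilbert--Schmidt norm. Hence $k\in\Kk_0(\iota,\iota)$. Conversely, let $S\in\Kk_0(\iota,\iota)$ and $g=\delta^{-1}1_{[0,\delta]}$. For compactly supported $\xi$ we have $e_\delta\xi=\int\xi(r)U_rg\,dr$, so
$$
e_\delta S_xe_\delta\xi=\int\xi(r)\,U_r\big(g*S_{\varphi_rx}g\big)\,dr .
$$
Thus $e_\delta Se_\delta$ is the kernel $k(x,\cdot)=g*S_xg$, which is jointly continuous and compactly supported. By (2), $S\in\Aa(\varphi)$.

(4) follows from (1) and (3).
\end{proof}

In particular, $(e_\delta)$ is an approximate identity for $\Aa(\varphi)$, and $t\mapsto U_ta$ is norm continuous for $a\in\Aa(\varphi)$.

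\begin{corollary}\label{cor:regular}
If $\alpha$ is a regular clock, there is a unitary $C\in\Mm_0(\iota,\alpha)$ with $C^*\in\Mm_0(\alpha,\iota)$. Hence $\Aa(\varphi^\alpha)$ and $\Aa(\varphi)$ are completely isometrically isomorphic.
\end{corollary}

\begin{proof}
Put $(C_x\xi)(s)=\alpha'(x,s)^{1/2}\xi(\alpha(x,s))$. Each $C_x$ is unitary, and both $C$ and $C^*$ are covariant and of finite reach. By regularity and the cocycle identity, $x\mapsto\alpha'(x,\cdot)^{1/2}$ is continuous into $L^2[0,n]$ for every $n$. So $x\mapsto C_x\xi$ is continuous for $\xi\in C_c(\rr_+)$. For unitaries this implies strong* continuity.
\end{proof}

\subsection{Oscillating functions}
For $f\in C(X)$ put
$$
[f]_\varphi=\sup_{x\in X,\ 0\le t\le1}\Big|\int_0^tf(\varphi_sx)\,ds\Big|,\qquad f^\delta=\frac1\delta\int_0^\delta f\circ\varphi_s\,ds .
$$
Then $[f-f^\delta]_\varphi\le\delta\|f\|$. The function $g$ in part (3) below is the one used by Whitney \cite{Whi} to construct local sections.

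\begin{lemma}\label{lem:osc}
Let $\varphi$ be a semiflow on $X$.
\begin{enumerate}
\item Let each of $A$ and $B^*$ be either an element of some $\Kk(\alpha,\iota)$ or the adjoint of an element of some $\Kk(\iota,\alpha)$. If $(f_j)$ is bounded in $C(X)$ and $[f_j]_\varphi\to0$, then $\|Af_jB\|\to0$.
\item $[f]_\varphi\le\|e_\delta fe_\delta\|+3\sqrt\delta\,\|f\|$ for all $f\in C(X)$.
\item If $x_0$ is not a fixed point, there are an open set $O\ni x_0$ and a real $g\in C(X)$ such that $[e^{ijg}f]_\varphi\to0$ as $j\to\infty$, for every $f\in C(X)$ vanishing off $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{prop:fields}(2) it suffices to treat $A,B\in\{e_\delta,e_\delta^*\}$. Then $Af_xB$ is an integral operator. Its kernel vanishes when $|s-r|>2\delta$, and each of its values is $\delta^{-2}$ times the integral of $f$ over an orbit segment of length at most $\delta$. Hence $\|AfB\|\le4[f]_\varphi/\delta$.

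(2) Let $\xi=1_{[0,t]}$ with $t\le1$. Both $e_\delta\xi$ and $e_\delta^*\xi$ lie within $\sqrt{2\delta}$ of $\xi$. Now compare $\la f_x\xi,\xi\ra$ with $\la f_xe_\delta\xi,e_\delta^*\xi\ra$.

(3) Choose $t>0$ and a real $f_0\in C(X)$ with $f_0(\varphi_tx_0)-f_0(x_0)=1$, and put $g=\int_0^tf_0\circ\varphi_s\,ds$. Its derivative along orbits is $g'=f_0\circ\varphi_t-f_0$. Let $O=\{g'>1/2\}$. If $f$ vanishes off $O$, then $f=g'v$ for some $v\in C(X)$. The function $v^\delta$ has a bounded derivative along orbits, so integration by parts gives $[e^{ijg}g'v^\delta]_\varphi\le C_\delta/j$. Finally, $v^\delta\to v$ uniformly.
\end{proof}

\subsection{Automatic continuity}
Let $\theta$ be a surjective homomorphism of Banach algebras. Its separating space $\Ss$ is the set of limits $\lim\theta(a_n)$ with $a_n\to0$, and $\theta$ is bounded if and only if $\Ss=0$. Sinclair's lemma, in the form given in \cite{DHK} and used in \cite{DK,DO}, states that for any sequence $(b_n)$ in the range algebra, the closures of $b_1\cdots b_n\Ss$ are eventually constant.

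\begin{proposition}\label{prop:auto}
Every algebraic isomorphism $\theta:\Aa(\varphi)\to\Aa(\psi)$ is bounded.
\end{proposition}

\begin{proof}
Take every $b_n$ equal to $b=U_1e_1$. For some $N$, the space $b^N\Ss$ lies in the closure of $b^n\Ss$ for all $n\ge N$. Since $P_nb^n=0$, we get $P_nb^N\Ss=0$ for all such $n$, and so $b^N\Ss=0$. The convolution operator $b$ is injective, so $\Ss=0$.
\end{proof}

\section{Ideal space}\label{sec:ideals}

In this section we compute the closed ideals of $\Aa=\Aa(\varphi)$ with radical quotient. They play the part that the character space plays in discrete time.

\subsection{Computing the coradical ideals}
Call a closed ideal $I\subseteq\Aa$ \emph{coradical} if every element of $\Aa/I$ is quasinilpotent. We allow $I=\Aa$. A \emph{lag function} is an upper semicontinuous function $\ell:X\to\rr_+$ such that $\ell(x)\le s+\ell(\varphi_sx)$ for all $x$ and $s$. Lag functions are bounded, and the maximum of two of them is again one. Define closed ideals
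$$
I(x,t)=\{a\in\Aa: P_ta_x=0\},\qquad I_\ell=\bigcap_{x\in X}I(x,\ell(x)).
$$
In particular, $I_s$ is defined for each constant $s\ge0$. In the next two proofs, square brackets denote closed linear span, and $r=\int_0^\infty e^{-t}U_t\,dt\in\Aa$.

\begin{lemma}\label{lem:beurling}
If $I$ is coradical, there is a lag function $\ell_I$ with $[I_xH]=U_{\ell_I(x)}H$ for all $x$, where $I_x=\{a_x:a\in I\}$. Thus $I\subseteq I(x,t)$ if and only if $t\le\ell_I(x)$.
\end{lemma}

\begin{proof}
The Laplace and Cayley transforms identify $H$ with the Hardy space $H^2$ of the disc. They take $1-2r$ to multiplication by $z$, and $U_t$ to multiplication by $\exp(-t\frac{1+z}{1-z})$.

The subspace $N=[I_xH]$ is invariant for every $a_x$, and compression to $N^\perp$ is a representation of $\Aa/I$. So the compression of the shift to $N^\perp$ has spectrum contained in $\{1\}$. In particular $N\ne0$, and $N=\Theta H^2$ for an inner function $\Theta$ by Beurling's theorem. By the Liv\v sic--M\"oller theorem \cite[Lecture III]{Nik}, the spectrum of the compression consists of the closure of the zero set of $\Theta$ together with the support of its singular measure. Therefore $\Theta$ is a constant multiple of $\exp(-t\frac{1+z}{1-z})$ for some $t=\ell_I(x)\in\rr_+$.

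The set $\{\ell_I\ge t\}=\{x:P_tI_x=0\}$ is closed. For $s\le t$ we have
\begin{equation}\label{eq:shift}
P_ta_xU_s=U_sP_{t-s}a_{\varphi_sx},
\end{equation}
which shows that $\ell_I(\varphi_sx)\ge\ell_I(x)-s$.
\end{proof}

\begin{theorem}\label{thm:ideals}
The maps $I\mapsto\ell_I$ and $\ell\mapsto I_\ell$ are mutually inverse, order reversing bijections between coradical ideals and lag functions.
\end{theorem}

\begin{proof}
Let $\ell$ be a lag function. By covariance $(I_\delta)^n\subseteq I_{n\delta}$, and this lies in $I_\ell$ for large $n$. The union of the ideals $I_\delta$, $\delta>0$, is dense, since $U_\delta a\to a$. The radical of $\Aa/I_\ell$ is closed and contains every nilpotent ideal, so $I_\ell$ is coradical. The lag inequality shows that $I_\ell$ contains every kernel vanishing on the closed set $\{(x,t):t\le\ell(x)\}$. If $t>\ell(x)$, one such kernel has $k(x,t)\ne0$, and then $P_tk_x\ne0$. Hence $\ell_{I_\ell}=\ell$.

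Now let $I$ be coradical and $\ell=\ell_I$. Clearly $I\subseteq I_\ell$. We fix $b\in I_\ell$ and show that $b\in I$.

The Banach space $\Ff=C(X,H)$ is a left $\Aa$-module under $(a\zeta)(x)=a_x\zeta(x)$. Suppose that $\zeta(x)\in[I_xH]$ for all $x$. Near any given point, $\zeta$ is approximated by a finite sum $\sum a_i\xi_i$ with $a_i\in I$ and $\xi_i\in H$. A partition of unity then shows that $\zeta\in[I\Ff]$. By Lemma \ref{lem:beurling} we conclude that
\begin{equation}\label{eq:module}
b\Ff\subseteq[I\Ff].
\end{equation}

Let $\mu$ be a bounded functional on $\Aa$ that vanishes on $I$. Extend it to the C*-algebra of all fields, and write it as $\mu=\la\pi(\cdot)\xi_0,\eta_0\ra$ for a unital $*$-representation $\pi$. Put $M=[\pi(\Aa)\xi_0]$ and $N=[\pi(I)M]$, so that $\eta_0\perp N$. It suffices to prove that
\begin{equation}\label{eq:goal}
\pi(b)M\subseteq N.
\end{equation}
Indeed, this gives $\mu(b)=\lim\mu(be_\delta)=0$, and then $b\in I$ by the Hahn--Banach theorem.

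The operators $V_t=\pi(U_t)|_M$ form a strongly continuous semigroup of isometries, and $\pi(k)=\int V_t\pi(k(\cdot,t))\,dt$ on $M$ for every kernel $k$. Since $fU_t=U_t(f\circ\varphi_t)$, each $V_tM$ reduces $\pi(C(X))$. Put $M_T=M\ominus V_TM$ and $M_\infty=\bigcap_tV_tM$. These subspaces together span a dense subspace of $M$, and we check \eqref{eq:goal} on each of them.

On the invariant subspace $M_\infty$ the $V_t$ are unitary. So $\pi(r)|_{M_\infty}$ is the resolvent of a skew-adjoint operator, and $c=1-2\pi(r)|_{M_\infty}$ is a unitary with no non-zero fixed vector. The subspace $D=M_\infty\ominus[\pi(I)M_\infty]$ is invariant for $c^*$. Since $I$ is coradical, the isometry $c^*|_D$ has spectrum in $\{1\}$, so it is the identity. Thus $D=0$ and $M_\infty\subseteq N$, which gives \eqref{eq:goal} on $M_\infty$.

Finally, let $\xi\in M_T$. Since $V_sM_T\perp V_tM_T$ when $|s-t|\ge T$, every kernel $k$ satisfies
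$$
\|\pi(k)\xi\|^2\le2T\int\|\pi(k(\cdot,t))\xi\|^2\,dt\le2T\|\xi\|^2\sup_x\int|k(x,t)|^2\,dt .
$$
Regarded as functions $x\mapsto k(x,\cdot)$, kernels are dense in $\Ff$. So $k\mapsto\pi(k)\xi$ extends to a bounded map $\Lambda:\Ff\to M$, and \eqref{eq:product} gives $\Lambda(a\zeta)=\pi(a)\Lambda(\zeta)$. By \eqref{eq:module}, $\pi(b)\pi(k)\xi\in N$ for every kernel $k$. Letting $k$ run through an approximate identity, we obtain $\pi(b)\xi\in N$.
\end{proof}

If $g:X\to\rr_+$ is upper semicontinuous, put
$$
\la g\ra(y)=\sup\{(g(z)-s)_+:\ z\in X,\ s\ge0,\ \varphi_sz=y\}.
$$
For $u>0$ the set $\{(z,s):g(z)-s\ge u\}$ is compact. It follows that the supremum is attained, and that $\la g\ra$ is the smallest lag function above $g$.

\begin{proposition}\label{prop:segments}
A proper coradical ideal has the form $I(x,t)$ with $t>0$ if and only if it is not the intersection of two strictly larger coradical ideals. The ideal $I(x,t)$, $t>0$, determines $(x,t)$. If $J$ is coradical and $s=\ell_J(x)$, then
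\begin{equation}\label{eq:residual}
\{a\in\Aa:aJ\subseteq I(x,t)\}=I\big(\varphi_sx,(t-s)_+\big).
\end{equation}
\end{proposition}

\begin{proof}
The ideal $I(x,t)$ contains $I_t$, so it is coradical. By Lemma \ref{lem:beurling} and Theorem \ref{thm:ideals}, its lag function is $\la t1_{\{x\}}\ra$. This function attains its maximum $t$ only at $x$, which proves the second assertion. If it is the maximum of two lag functions, one of them takes the value $t$ at $x$, and so equals it. Since intersections correspond to maxima, $I(x,t)$ is irreducible in the stated sense.

Conversely, suppose that $\ell\ne0$ is not the maximum of two strictly smaller lag functions, and let $t=\ell(x)$ be its maximum value. Let $C$ be a closed neighbourhood of $x$, and let $D$ be the complement of its interior. Then $\ell=\max\{\la\ell1_C\ra,\la\ell1_D\ra\}$ and $\la\ell1_D\ra(x)<t$. So $\ell=\la\ell1_C\ra$. Thus, if $\ell(y)>0$, the compact sets
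$$
\{(z,s):z\in C,\ \varphi_sz=y,\ \ell(z)-s\ge\ell(y)\}
$$
are non-empty. As $C$ shrinks they have a common point, necessarily with $z=x$. Hence $\ell=\la t1_{\{x\}}\ra$.

By Lemma \ref{lem:beurling}, the left side of \eqref{eq:residual} is $\{a:P_ta_xU_s=0\}$. Now use \eqref{eq:shift}.
\end{proof}

\subsection{Recovering the semiflow}

\begin{theorem}\label{thm:rigidity}
Let $\theta:\Aa(\varphi)\to\Aa(\psi)$ be an algebraic isomorphism. There is a time-change conjugacy $(h,\alpha)$ from $\varphi$ to $\psi$ such that $\theta(I(x,t))=I(hx,\alpha(x,t))$ for all $x$ and $t$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:auto}, $\theta$ matches the coradical ideals of the two algebras. By Proposition \ref{prop:segments}, the formula $\theta(I(x,t))=I(y,u)$ defines a bijection $(x,t)\mapsto(y,u)$ from $X\times(0,\infty)$ onto $Y\times(0,\infty)$.

Let $J$ be coradical. The left side of \eqref{eq:residual} equals $I(x,t)$ exactly when $\ell_J(x)=0$. Hence $\ell_J(x)=0$ if and only if $\ell_{\theta J}(y)=0$. A point of $Y$ is determined by the set of lag functions vanishing at it, because for $y'\ne y$ and small $\eps$ the function $\la\eps1_{\{y\}}\ra$ vanishes at $y'$ but not at $y$. So $y=hx$ depends only on $x$. By symmetry $h$ is a bijection, and $t\mapsto u=\alpha(x,t)$ is an increasing bijection of $(0,\infty)$. Put $\alpha(x,0)=0$. Then
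\begin{equation}\label{eq:lags}
\ell_{\theta J}(hx)=\alpha(x,\ell_J(x))
\end{equation}
for every coradical $J$. Applying $\theta$ to the identity $\{a:aI_s\subseteq I(x,s+t)\}=I(\varphi_sx,t)$, we get
$$
I\big(\psi_{\alpha(x,s)}hx,\ \alpha(x,s+t)-\alpha(x,s)\big)=I\big(h\varphi_sx,\ \alpha(\varphi_sx,t)\big).
$$
This proves both \eqref{eq:conj} and the cocycle identity.

It remains to prove continuity. The functions $y\mapsto\alpha(h^{-1}y,t)=\ell_{\theta I_t}(y)$ are upper semicontinuous and decrease to $0$ as $t\to0$. By Dini's argument they do so uniformly. Given $\eps>0$, choose $\delta>0$ with $\alpha(\cdot,\delta)\le\eps$. Let $C\subseteq Y$ be closed, and let $J$ be the ideal with $\ell_{\theta J}=\la\eps1_C\ra$. By \eqref{eq:lags} we have $\ell_J\ge\delta$ on $h^{-1}C$, and hence on its closure. For $x$ in this closure, \eqref{eq:lags} gives $\la\eps1_C\ra(hx)>0$, so $hx\in\psi_{[0,\eps]}C$. As $\eps$ is arbitrary, $hx\in C$. Thus $h$ is continuous, and so it is a homeomorphism.

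It follows that $\alpha(\cdot,t)$ is upper semicontinuous. It is also lower semicontinuous, because $\{x:\alpha(x,t)>u\}=\{x:\ell_{\theta^{-1}I_u}(x)<t\}$ is open. Since $\alpha$ is continuous and increasing in $t$, it is jointly continuous.
\end{proof}

\section{Similarity of clocks}\label{sec:similarity}

The aim of this section is to implement every time change by an invertible covariant field.

We say that a bounded sequence of fields converges \emph{strictly} if it converges in the strong* topology uniformly on $X$. Strict limits preserve covariance and any common bound on the reach. A sequence of fields $(a_n)$ is a \emph{column} if $\sum a_n^*a_n$ converges strictly, and $(b_n)$ is a \emph{row} if $(b_n^*)$ is a column. In that case the Cauchy--Schwarz inequality shows that $\sum b_nc_na_n$ converges strictly, in any order, for every bounded sequence of fields $(c_n)$.

\subsection{Factoring the identity}
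Two clocks may define mutually singular measures on an orbit. Nevertheless, one can pass isometrically from one to the other at the cost of a small delay.

\begin{lemma}\label{lem:delay}
Let $\alpha$ and $\beta$ be clocks. For $0<\eta\le1$ there is an isometry $R^\eta\in\Mm_0(\beta,\alpha)$ with $R^\eta_x=U_{\eta/2}$ whenever $\alpha(x,\cdot)=\beta(x,\cdot)$. For $0<\delta\le1$ and $\eta$ small enough, there is an isometry $\widetilde R\in\Mm_0(\alpha,\beta)$ with $R^\eta\widetilde R=U_\delta$. The reaches are bounded independently of $\eta$ and $\delta$.
\end{lemma}

\begin{proof}
Assume that $\alpha=\iota$, and put $B_x(s)=\eta^{-1}\int_s^{s+\eta}\beta(x,r)\,dr$. The derivative $B_x'(s)=\beta(\varphi_sx,\eta)/\eta$ is positive and jointly continuous. Moreover,
$$
\beta(x,s)\le B_x(s)\le\beta(x,s+\eta),\qquad B_x(t+s)=\beta(x,t)+B_{\varphi_tx}(s).
$$
Let $R_x=R_x^\eta$ be the isometry of $H$ onto $L^2[B_x(0),\infty)$ whose adjoint is $\xi\mapsto(B_x')^{1/2}\,\xi\circ B_x$. The adjoints depend strongly continuously on $x$, and hence so do the isometries. The displayed formulas give covariance and the bound on the reach. If $\beta(x,t)=t$ for all $t$, then $B_x(s)=s+\eta/2$.

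Choose $\eta$ with $\beta(\cdot,\eta)\le\delta$. Then $U_\delta H\subseteq R_xH$, so $\widetilde R=R^*U_\delta$ is an isometry and $R\widetilde R=U_\delta$. We have
$$
R_x\widetilde R_xU_{\beta(x,t)}=U_{\beta(x,t)}R_{\varphi_tx}\widetilde R_{\varphi_tx}=R_xU_t\widetilde R_{\varphi_tx},
$$
and cancelling $R_x$ shows that $\widetilde R$ is covariant. The range of $\widetilde R_xP_1$ is supported in $\{s:\beta(x,s)\le2\}$, which bounds the reach.
\end{proof}

Next we write the identity as a sum of delayed pieces. Put $\delta_n=2^{-n}$.

\begin{lemma}\label{lem:LP}
There are convolution operators $d_n$ and $d_n'$ on $H$, $n\ge1$, given by bounded functions supported in $[0,8\delta_n]$, such that $(d_n)$ is a column, $(d_n')$ is a row, and $\sum_nd_n'U_{\delta_n}d_n=1$.
\end{lemma}

\begin{proof}
Put $g_0=0$ and $g_n=U_{\delta_n}e_{\delta_n}$. Define $d_n$ and $d_n'$ by
$$
U_{\delta_n}d_n=g_n-g_{n-1},\qquad d_n'=3(g_n+g_{n-1})-2(g_n^2+g_ng_{n-1}+g_{n-1}^2).
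$$
The $N$th partial sum of the series telescopes to $3g_N^2-2g_N^3$, which tends strongly to $1$.

For real $\zeta$, the Fourier multipliers satisfy $|\widehat g_n(\zeta)|\le\min\{1,2/|\delta_n\zeta|\}$ and $|1-\widehat g_n(\zeta)|\le2|\delta_n\zeta|$. The two polynomials in $(g_n,g_{n-1})$ displayed above vanish at $(0,0)$ and at $(1,1)$. So for $n\ge2$, the multipliers of $d_n$ and $d_n'$ are bounded by an absolute constant times $\min\{|\delta_n\zeta|,|\delta_n\zeta|^{-1}\}$. These bounds are square summable, with sum bounded independently of $\zeta$. Compressing from $L^2(\rr)$, we see that the partial sums of $\sum d_n^*d_n$ and $\sum d_n'd_n'^*$ are bounded. Being increasing sequences of constant fields, they converge strictly.
\end{proof}

\subsection{Factoring away from the fixed points}
Let $F\subseteq X$ be a closed set containing all fixed points, with $\varphi_tF\subseteq F$ for all $t$. Let $\Jj$ denote the norm closure of the fields in $\Mm_0$ that vanish on $F$.

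We record an elementary estimate. If $c\in\Mm_0$ and $\chi:X\to[0,1]$ is continuous, then
\begin{equation}\label{eq:entry}
\|(c\chi)_xP_1\|\le\sup_{y\in\supp\chi}\|c_yP_1\|.
\end{equation}
Indeed, the left side is zero unless the orbit of $x$ meets $\supp\chi$ by time $1$. If it first does so at time $s$ and at the point $y$, then $\chi_xP_1=U_sP_{1-s}\chi_yU_s^*$, while $c_xU_s=U_{s'}c_y$ for some $s'$.

\begin{proposition}\label{prop:factor}
Let $\alpha$ and $\lambda$ be clocks, and let $\eps>0$. Let $T\in\Jj$ go from $\alpha$ to $\alpha$, acting on $H$ or on $H\otimes\ell^2$. There are $V\in\Mm_0(\lambda,\alpha)$ and $W\in\Mm_0(\alpha,\lambda)$, vanishing on $F$ and with a single copy of $H$ on the $\lambda$ side, such that
$$
\|T-TWV\|<\eps .
$$
Suppose further that $S\in\Mm_0(\lambda,\alpha)$ and $S'\in\Mm_0(\alpha,\lambda)$ satisfy $fS,S'f\in\Kk$ for all $f\in C_c(X\setminus F)$. Then we may also arrange that $\|WS\|<\eps$ and $\|S'V\|<\eps$.
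\end{proposition}

\begin{proof}
Assume that $\lambda=\iota$. By Lemma \ref{lem:delay}, write $U_{\delta_n}=R_n\widetilde R_n$, with $\widetilde R_n$ going from $\alpha$ to $\iota$. Lemma \ref{lem:LP} gives
$$
1=\sum_nb_na_n,\qquad a_n=\widetilde R_nd_n,\quad b_n=d_n'R_n .
$$
Here $(a_n)$ is a column and $(b_n)$ is a row, both consisting of fields in $\Kk_0$ of uniformly bounded reach. For $H\otimes\ell^2$, we do this in each coordinate and enumerate all the terms in one sequence.

Each $Tb_n$ is a norm limit of fields $c\in\Kk_0$ that vanish on $F$. For such $c$, the number $\|c_yP_1\|$ is small when $y$ is near $F$. By \eqref{eq:entry} and Lemma \ref{lem:local}, there are continuous $\chi_n:X\to[0,1]$, equal to $1$ near $F$, with $\sum_n\|Tb_n\chi_na_n\|<\eps/2$.

Using a partition of unity, write $1-\chi_n=\sum_if_{n,i}^2$. The sum is finite, and each $f_{n,i}\ge0$ lies in $C_c(X\setminus F)$ and vanishes off one of the sets $O$ of Lemma \ref{lem:osc}(3). Enumerate the pairs $(f_{n,i}a_n,\,b_nf_{n,i})$ as $(A_m,B_m)$, $m\ge1$. Then $(A_m)$ is a column, $(B_m)$ is a row, and
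\begin{equation}\label{eq:almost}
\Big\|T-T\sum_mB_mA_m\Big\|<\eps/2 .
\end{equation}

We now modulate the terms so that they no longer interact. Fix $\eps'>0$. We choose unitaries $u_m\in C(X)$ inductively, and put $V_m=u_mA_m$ and $W_m=B_mu_m^*$, in such a way that each of
$$
V_l^*V_m,\quad W_lW_m^*,\quad W_lV_m,\quad W_mV_l\qquad(l<m),
$$
$$
e_1^*V_m,\quad W_me_1,\quad S'V_m,\quad W_mS
$$
has norm at most $4^{-m}\eps'$. To see that this is possible, let $f=f_{n,i}$ be the function belonging to $m$. Each of the first six expressions has the form $A(u_m^{\pm1}f)B$, with $A$ and $B$ independent of $u_m$ and as in Lemma \ref{lem:osc}(1). The last two have the same form with $f^{1/2}$ in place of $f$, the other factor $f^{1/2}$ being absorbed into $S'$ or $S$. So we may take $u_m=e^{ijg}$ with $j$ large, by Lemma \ref{lem:osc}(3).

Let $\Sigma=\sum_{m=p}^qV_m$. Then
$$
\Big\|\Sigma^*\Sigma-\sum_{m=p}^qA_m^*A_m\Big\|\le2\eps'\sum_{m\ge p}m4^{-m},\qquad\|\Sigma^*e_1\|\le\eps'\sum_{m\ge p}4^{-m}.
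$$
The first estimate shows that these sums are bounded, and tend to $0$ strongly, uniformly on $X$, as $p\to\infty$. The second shows the same for their adjoints, because $e_1$ has dense range. (A function in the kernel of $e_1^*$ is periodic, hence zero.) Thus $V=\sum V_m$ converges strictly. The same argument applied to $W_m^*$ shows that $W=\sum W_m$ converges strictly.

Both limits lie in $\Mm_0$, and they vanish on $F$ because $F$ is invariant. Each of $WV-\sum B_mA_m$, $S'V$ and $WS$ has norm at most $\eps'$. For small $\eps'$, the result now follows from \eqref{eq:almost}.
\end{proof}

\subsection{The similarity theorem}

\begin{theorem}\label{thm:similarity}
For every clock $\beta$ for $\varphi$, there is $Z\in\Mm(\beta,\iota)$ with an inverse in $\Mm(\iota,\beta)$.
\end{theorem}

\begin{proof}
At a fixed point $x$, the cocycle identity gives $\beta(x,t)=t\beta(x,1)$. So the regular clock $\int_0^t\beta(\varphi_sx,1)\,ds$ agrees with $\beta$ at every fixed point. By Corollary \ref{cor:regular} we may adopt it as the standard clock. Thus we may assume that
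$$
F=\{x:\beta(x,t)=t\text{ for all }t\}
$$
contains all fixed points. This set is closed and forward invariant. It is the zero set of a continuous function $\omega\ge0$, since it suffices to test rational $t$. Put $\chi_n=(1-n\omega)_+$.

\emph{Step 1: fields that are inverse to each other on $F$.} Let $R_n\in\Mm_0(\beta,\iota)$ and $R_n'\in\Mm_0(\iota,\beta)$ be the isometries $R^\eta$ of Lemma \ref{lem:delay} for $\eta=2\delta_n$. Both equal $U_{\delta_n}$ on $F$. The series
$$
S=\sum_nd_n'R_n\chi_nd_n\in\Mm_0(\beta,\iota),\qquad S'=\sum_nd_n'R_n'\chi_nd_n\in\Mm_0(\iota,\beta)
$$
converge strictly, and $S=S'=1$ on $F$.

Let $f\in C_c(X\setminus F)$. An orbit segment of bounded length that starts close enough to $F$ misses $\supp f$. So $(fd_n'R_n)_yP_1=0$ for all $n$ and all $y$ in a neighbourhood of $F$. By \eqref{eq:entry} and Lemma \ref{lem:local}, $fd_n'R_n\chi_n=0$ for large $n$. Also, for large $n$, a segment of length $8\delta_n$ that starts in $\supp f$ misses $\supp\chi_n$, so that $\chi_nd_nf=0$. Hence $fS$ and $S'f$ are finite sums of elements of $\Kk_0$.

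\emph{Step 2: a left invertible field.} The field $T=1-S'S$ vanishes on $F$. Apply Proposition \ref{prop:factor} to it, with $\alpha=\iota$, $\lambda=\beta$ and $\eps(2+\|T\|)<1$. Then
$$
G=(S'+TW)(S+V)=1-(T-TWV)+S'V+TWS
$$
satisfies $\|1-G\|<1$ and $1-G\in\Jj$. By the Neumann series, $G$ is invertible and $G^{-1}-1\in\Jj$. Put
$$
v=S+V,\qquad w=G^{-1}(S'+TW),\qquad p=1-vw.
$$
Then $wv=1$, and $p$ is an idempotent in $\Jj$ with $pv=0$ and $wp=0$.

\emph{Step 3: absorbing the complement.} The idempotent $E=p\otimes1$ on $H\otimes\ell^2$ also lies in $\Jj$. Proposition \ref{prop:factor}, now with $\alpha=\beta$ and $\lambda=\iota$, gives $V'$ and $W'$ with $\|E-EW'V'E\|<1$. So $EW'V'E$ has an inverse $Q$ in the corner $E\Mm E$. Put
$$
v_1=V'E,\qquad w_1=QW',\qquad q=1-v_1w_1 .
$$
Then $w_1v_1=E$, $v_1E=v_1$ and $Ew_1=w_1$. Hence $q$ is idempotent, $qv_1=0$ and $w_1q=0$.

Let $s$ be the unilateral shift on the factor $\ell^2$, and let $j:H\to H\otimes\ell^2$ be the inclusion of the first coordinate. Then $E$ commutes with $s$ and $s^*$, and $Ej=jp$ and $j^*E=pj^*$. The fields $y=q+v_1sw_1$ and $y'=q+v_1s^*w_1$ satisfy
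$$
y'y=1,\qquad yy'=1-v_1jj^*w_1,\qquad y'v_1j=0,\qquad j^*w_1y=0 .
$$
We also have $wj^*w_1=wpj^*w_1=0$ and $v_1jv=v_1jpv=0$. Define
$$
Z=vy'+j^*w_1\in\Mm(\beta,\iota),\qquad Z'=yw+v_1j\in\Mm(\iota,\beta).
$$
Then $ZZ'=vw+p=1$ and $Z'Z=yy'+v_1jj^*w_1=1$.
\end{proof}

\section{Isomorphisms of semicrossed products}\label{sec:main}

We first determine what more an isometric isomorphism says about the clock, and then state the classification.

\subsection{Regularity of the clock}

\begin{proposition}\label{prop:isometric}
If $\theta:\Aa(\varphi)\to\Aa(\psi)$ is an isometric isomorphism, then the clock $\alpha$ of Theorem \ref{thm:rigidity} is regular.
\end{proposition}

\begin{proof}
Use $h$ to identify $Y$ with $X$ and $\psi$ with $\varphi^\alpha$. We first show that
\begin{equation}\label{eq:base}
\theta(fa)=f\theta(a)\qquad(f\in C(X),\ a\in\Aa(\varphi)).
\end{equation}
The contractive representation $a\mapsto\theta(a)_x$ is non-degenerate. So the strong limit $\rho_x(f)=\lim_{\delta\to0}\theta(fe_\delta)_x$ exists, and $\rho_x(f)\theta(a)_x=\theta(fa)_x$. The map $\rho_x$ is a unital contractive homomorphism of $C(X)$, hence a $*$-homomorphism. It satisfies $\rho_x(f)U_u=U_u\rho_{\psi_ux}(f)$. Its range is self-adjoint and leaves each $U_uH$ invariant, so it commutes with all $P_u$. Thus $\rho_x(f)$ is multiplication by a bounded function $f^{(x)}$.

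If $f$ vanishes on $\varphi_{[0,t]}x$, then $fe_\delta\in I(x,t)$, so $f^{(x)}=0$ on $[0,\alpha(x,t)]$. For general $f$ and $\eps>0$, choose $t>0$ with $\|f\circ\varphi_s-f\|\le\eps$ for $s\le t$. Then $f-f(x)$ is within $\eps$ of a function vanishing on $\varphi_{[0,t]}x$. Using covariance, we get $|f^{(x)}-f(\varphi_sx)|\le\eps$ almost everywhere on $[\alpha(x,s),\alpha(x,s+t)]$, for every $s$. Hence $f^{(x)}(u)=f(\psi_ux)$ almost everywhere, which is \eqref{eq:base}.

Let $(f_j)$ be bounded with $[f_j]_\varphi\to0$, and put $a=\theta^{-1}(e_\eta)$. By \eqref{eq:base} and Lemma \ref{lem:osc}(2),
$$
[f_j]_\psi\le\|af_ja\|+3\sqrt\eta\,\|f_j\|.
$$
The first term tends to $0$ by Lemma \ref{lem:osc}(1), and $\eta$ is arbitrary. So $[f_j]_\psi\to0$. We apply this to the functions $f-f^\delta$ with $\|f\|\le1$, the averages being taken along $\varphi$. Let $\nu_x$ be the Stieltjes measure of $\alpha(x,\cdot)$. We obtain
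\begin{equation}\label{eq:uniform}
\sup\Big|\int_\Delta(f-f^\delta)(\varphi_sx)\,d\nu_x(s)\Big|\longrightarrow0\qquad(\delta\to0),
\end{equation}
where the supremum is over all $x$, all $\|f\|\le1$ and all intervals $\Delta\subseteq[0,1]$.

Put $m_\delta=\max_x\alpha(x,\delta)$, which tends to $0$, and let
$$
g_x^\delta(s)=\delta^{-1}\nu_x\big([s-\delta,s]\cap\rr_+\big),\qquad\sigma_x^\delta=\nu_x-g_x^\delta(s)\,ds .
$$
By Fubini's theorem, $\int_\Delta f^\delta(\varphi_sx)\,d\nu_x(s)$ differs from $\int_\Delta f(\varphi_sx)g_x^\delta(s)\,ds$ by at most $2m_\delta$. So by \eqref{eq:uniform} there are $\eps_\delta\to0$ such that, for all $x$ and $\Delta$, the image of $\sigma_x^\delta|_\Delta$ under $s\mapsto\varphi_sx$ has total variation at most $\eps_\delta$.

We claim that $|\sigma_x^\delta|([0,1])\le3\eps_\delta+2m_\delta$. Let $t_0\in[0,\infty]$ be the first time at which the orbit of $x$ reaches a fixed or periodic point. Such points on the orbit form a single compact cycle, so the first time exists. We split $[0,1]$ at $t_0$ and $t_0+\delta$.
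\begin{itemize}
\item The orbit map is injective on $[0,t_0]\cap[0,1]$, so this part contributes at most $\eps_\delta$.
\item The interval $[t_0,t_0+\delta]$ contributes at most $2m_\delta$.
\item If $\varphi_{t_0}x$ is fixed, then $\nu_x$ is a multiple of Lebesgue measure after $t_0$, and $\sigma_x^\delta$ vanishes after $t_0+\delta$. If $\varphi_{t_0}x$ has least period $p>0$, then $\sigma_x^\delta$ is $p$-periodic after $t_0+\delta$. Split the remaining interval into a whole number of periods and a part shorter than $p$. On each of the two parts the orbit map preserves total variation, so together they contribute at most $2\eps_\delta$.
\end{itemize}
This proves the claim.

Thus $x\mapsto\nu_x|_{[0,1]}$ is a uniform limit, in total variation, of the continuous maps $x\mapsto g_x^\delta\in L^1[0,1]$. So $\alpha(x,\cdot)$ is locally absolutely continuous, with derivative continuous into $L^1[0,1]$. The same argument for $\theta^{-1}$ shows that the inverse of $\alpha(x,\cdot)$ is locally absolutely continuous. Hence $\alpha'(x,\cdot)>0$ almost everywhere.
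\end{proof}

\subsection{Main results}

\begin{theorem}[Algebraic and bounded isomorphisms]\label{thm:bounded}
For semiflows $\varphi$ and $\psi$ on compact Hausdorff spaces, the following are equivalent.
\begin{enumerate}
\item $\varphi$ and $\psi$ are time-change conjugate.
\item $\Aa(\varphi)$ and $\Aa(\psi)$ are completely boundedly isomorphic.
\item $\Aa(\varphi)$ and $\Aa(\psi)$ are isomorphic as Banach algebras.
\item $\Aa(\varphi)$ and $\Aa(\psi)$ are isomorphic as complex algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, we may assume that $\psi=\varphi^\beta$. Then (2) follows from Theorem \ref{thm:similarity} and Proposition \ref{prop:fields}(4). Clearly (2) implies (3), and (3) implies (4). Theorem \ref{thm:rigidity} shows that (4) implies (1).
\end{proof}

\begin{theorem}[Isometric isomorphisms]\label{thm:isometric}
For semiflows $\varphi$ and $\psi$ on compact Hausdorff spaces, the following are equivalent.
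\begin{enumerate}
\item $\varphi$ and $\psi$ are regularly time-change conjugate.
\item $\Aa(\varphi)$ and $\Aa(\psi)$ are completely isometrically isomorphic.
\item $\Aa(\varphi)$ and $\Aa(\psi)$ are isometrically isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:regular} shows that (1) implies (2), which implies (3). Theorem \ref{thm:rigidity} and Proposition \ref{prop:isometric} show that (3) implies (1).
\end{proof}

\begin{theorem}[Flows]\label{thm:flows}
For flows, all the conditions in Theorems \ref{thm:bounded} and \ref{thm:isometric} are equivalent. For flows without fixed points, they hold if and only if the flows are topologically equivalent.
\end{theorem}

\begin{proof}
Combine the two theorems with Proposition \ref{prop:flows}.
\end{proof}

\begin{example}\label{ex:distinct}
The semiflows of Example \ref{ex:comb} have semicrossed products that are completely boundedly isomorphic but not isometrically isomorphic. As in \cite{DO}, the difference is caused by branching. Here the branch points pin down the homeomorphism and force the time change to be singular.
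\end{example}

\section{Applications and comparisons}\label{sec:applications}

We conclude by evaluating the invariant on some familiar systems. For flows we may write $\cong$ without specifying the kind of isomorphism, by Theorem \ref{thm:flows}.

\subsection{Smooth flows}
The Anosov flows on a closed manifold have no fixed points, and each is topologically equivalent to every flow whose vector field is sufficiently $C^1$-close to its own \cite{Ano}. So the isomorphism class of $\Aa(\varphi)$ is locally constant on Anosov vector fields. For geodesic flows we can identify it.

\begin{corollary}
Let $\varphi$ and $\psi$ be the geodesic flows of closed connected negatively curved manifolds $M$ and $N$ of dimension at least $3$. Then $\Aa(\varphi)\cong\Aa(\psi)$ if and only if $\pi_1(M)\cong\pi_1(N)$. If both manifolds have constant curvature $-1$, this holds if and only if they are isometric.
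\end{corollary}

\begin{proof}
If the algebras are isomorphic, then the unit tangent bundles are homeomorphic. In these dimensions the bundles have the same fundamental groups as $M$ and $N$. Conversely, Gromov \cite{Gro} proved that closed negatively curved manifolds with isomorphic fundamental groups have topologically equivalent geodesic flows. The last assertion is Mostow's rigidity theorem \cite{Mos}.
\end{proof}

In the presence of fixed points, the algebra sees more than topological equivalence. The flows $\varphi_tz=e^{it}z$ and $\psi_tz=e^{it|z|}z$ on the closed unit disc are topologically equivalent. A clock satisfying \eqref{eq:conj} would make $\alpha(x,2\pi)$ a period of $hx$ for every $x$. This is impossible, because the least periods of $\psi$ are unbounded. So the algebras are not isomorphic.

\subsection{Suspensions}
Two homeomorphisms $\sigma$ and $\tau$ are called \emph{flow equivalent} when their suspension flows $\Sigma\sigma$ and $\Sigma\tau$ are topologically equivalent. Theorem \ref{thm:flows} and Franks' classification \cite{Fra} give the following.

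\begin{corollary}
Homeomorphisms $\sigma$ and $\tau$ of compact spaces are flow equivalent if and only if $\Aa(\Sigma\sigma)\cong\Aa(\Sigma\tau)$. For shifts of finite type given by irreducible non-permutation matrices $A$ and $B$, this holds if and only if $\coker(1-A)\cong\coker(1-B)$ and $\det(1-A)=\det(1-B)$.
\end{corollary}

The enveloping C*-crossed product remembers much less. The dyadic odometer is strongly orbit equivalent to Cantor minimal systems of positive entropy \cite{BH}. By \cite{GPS} such systems have isomorphic C*-crossed products, and hence so do their suspensions. But topological equivalence of flows without fixed points preserves zero entropy \cite{Ohn}, so the semicrossed products of the suspensions are not isomorphic.

\subsection{The Volterra nest}
Take $X=[0,1]$ and $\varphi_tx=\min\{1,x+t\}$. Let $\kappa$ be any increasing homeomorphism of $\rr_+$ that is the identity on $[1,\infty)$, and put $\beta(x,t)=\kappa(x+t)-\kappa(x)$. Theorem \ref{thm:similarity} provides an invertible operator $Z_0$ on $H$ with $Z_0U_tH=U_{\kappa(t)}H$ for all $t$. Its compression to $L^2[0,1]$ is invertible and implements $\kappa$ on the Volterra nest. This recovers the multiplicity one case of the similarity theorem for continuous nests \cite{Lar,Dav}, by an argument that does not use Andersen's theorem.

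\end{document}
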